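\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
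\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sn}{\mathsf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Inversion and range of the horospherical Cauchy transform]
{Inversion and range of the horospherical Cauchy transform on symmetric
spaces of Hermitian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
Integration over real horospheres does not recover the discrete series of
an affine symmetric space $X=G/H$. Gindikin \cite{G00} proposed to use
instead Cauchy kernels which are singular on complex horospheres disjoint
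from $X$. For $X$ of Hermitian type this was carried out by Gindikin,
Kr\"otz and \'Olafsson \cite{GKO}. The holomorphic discrete series
$L^2(X)_\lambda$, $\lambda\in\Lambda_2$, consists of holomorphic functions
on a tube $D_+\subset X_\C$. Their horospherical Cauchy transforms
$\widehat f$ are holomorphic on a domain $\Xi_+$ of horospheres. The main
theorem of \cite{GKO} states that
$$f=(\cL\widehat f\,)^\vee\qquad\text{for}\quad
f\in\sum_{\lambda\in\Lambda_2}L^2(X)_\lambda^{-\omega},$$
where $\cL$ is a differential operator and $\vee$ is integration over a
cycle in $\Xi_+$.

This is a statement about finitely many representations at a time, and for
small $\lambda$ both transforms are defined by analytic continuation in
$\lambda$. The second point is more than a question of convergence. On four
types of spaces $\cL\widehat f$ vanishes for some non-zero $f$ in the
holomorphic discrete series, so no operator $\vee$ makes the formula
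literally true.

Sharper results are known in special situations. Gindikin obtained direct
inversion formulas on some hyperboloids \cite{G00,G20}, and a duality
between holomorphic functions on all of $X_\C$ and on the space of all
complex horospheres \cite{G06}. For $\mathrm{SL}(2,\R)$, Kobayashi and
Pevzner \cite{KP} studied a Cauchy integral with horospherical
singularities and proved that it is injective, and bijective on each
eigenspace.

Here we establish a duality between $D_+$ and $\Xi_+$ for every $X$ of
Hermitian type, and we determine its exact extent. For $\ell\in\Z$ let
$\cO^\ell(D_+)$ and $\cO^\ell(\Xi_+)$ be the Fr\'echet spaces of
holomorphic functions which vanish to order $\ell$ at infinity
(Definition \ref{def=O}). Nothing is required at the finite boundary. Let
$\ell_0$ be the order which corresponds to square integrability. Then
$\cO^{\ell_0}(D_+)$ contains the sum above and the whole Hardy space.

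Our first result is that the horospherical Cauchy transform extends to a
topological isomorphism $\cO^{\ell_0}(D_+)\to\cO^{\ell_0}(\Xi_+)$
(Theorem \ref{th=iso}). It is an improper integral against the kernel of
\cite{GKO}, and for every $f\in\cO^{\ell_0}(D_+)$ it is inverted by
$$f=\lim_{\eps\searrow0}\big(\cL(e^{-\eps|\xi|}\widehat f\,)\big)^\vee$$
(Theorem \ref{th=inv}). Here $|\xi|$ is the modulus of a fixed polynomial.
The integrals on the right converge absolutely, and the formula involves
neither a spectral decomposition nor analytic continuation. The factor
$e^{-\eps|\xi|}$ can be omitted exactly when the long restricted roots have
multiplicity at most two.

One would like to drop the condition at infinity. We find, for each $X$,
all $\ell$ for which the transform extends to an isomorphism
$\cO^\ell(D_+)\to\cO^\ell(\Xi_+)$ (Theorem \ref{th=range}). Below this
range there is no injective intertwining operator at all. The full spaces
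$\cO(D_+)$ and $\cO(\Xi_+)$ are isomorphic if and only if $X$ is a
hyperboloid of even dimension (Theorem \ref{th=full}).

We also decide the holomorphic version of Helgason's conjecture posed in
\cite[Conjecture 1]{GKO}. It holds for $\lambda$ exactly when a certain
Weyl group orbit contains only one dominant weight. Thus it is true for all
integrable parameters, and false for some parameter on every $X$. It
becomes true for all $\lambda\in\Lambda_2$ if boundedness is replaced by
vanishing to order $\ell_0$ (Theorem \ref{th=eigen} and Corollary
\ref{cor=conj}).

The proofs use one explicit family of operators $P_s$, rational in a
complex parameter $s$, which diagonalizes the Casimir operator. For large
$\re s$ it is given by integrals, by Kr\"otz's averaging theorem \cite{K},
and is easy to estimate. The three lines theorem in very wide strips
carries these estimates to $s=0$. Deformation in the central parameter goes
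back to \cite{OO,K}. For the completion of the tube by a divisor at
infinity, which motivates our spaces, see \cite{BO}. In rank one the series
for $P_s$ and its obstruction are familiar from \cite{GJMS}.

\section{Symmetric spaces of Hermitian type}

\noindent
This section fixes notation, mostly that of \cite{GKO}, and states the
known results which we use.

\subsection{Roots, weights and tubes}\label{ss=roots}
Let $G$ be a connected real form of a simply connected complex semisimple
group $G_\C$. Let $\tau$ be an involution of $G$, $H=G^\tau$, and
$X=G/H\subset X_\C=G_\C/H_\C$, with base point $x_0$. Write $\fg=\fh+\fq$
for the decomposition under $\tau$, and let $\fg=\fk+\fs$ be a
$\tau$-stable Cartan decomposition. We assume that $X$ is irreducible and
of Hermitian type. Then the center of $\fk$ meets $\fq$ in a line
$i\R Z_0$, where $\ad Z_0$ has the eigenvalues $0,\pm1$ with eigenspaces
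$\fk_\C,\fs^\pm$. Put $S^\pm=\exp\fs^\pm$.

Let $\ft\ni iZ_0$ be maximal abelian in $\fq$, of dimension $r$, and put
$\fa=i\ft$, $T=\exp\ft$, $A=\exp\fa$. The roots of $\fa$ in $\fg_\C$ form a
reduced irreducible system $\Delta=\Delta_k\cup\Delta_n$, where $\Delta_k$
consists of the roots vanishing on $Z_0$. The Weyl groups of $\Delta$ and
$\Delta_k$ are $\cW$ and $\cW_k$. Choose $\Delta^+$ so that
$\Delta_n^+=\{\alpha\mid\alpha(Z_0)=1\}$. Let $m_\alpha$ be the
multiplicities, $\rho=\frac12\sum_{\Delta^+}m_\alpha\alpha$, and let
$N_\C,\overline N_\C$ be the unipotent groups of $\pm\Delta^+$. With
$M_\C=Z_{H_\C}(\fa)$, the space of horospheres is $\Xi=G_\C/M_\C N_\C$,
with base point $\xi_0$. The torus $T_\C=TA$ acts on it from the right. Set
$$\Omega=\sum_{\alpha\in\Delta_n^+}\R_{>0}\check\alpha,\quad
A_+=\exp\Omega,\quad D_+=GA_+\cdot x_0,\quad \Xi_+=GA_+\cdot\xi_0 .$$

We write $\lambda_\alpha=\la\lambda,\alpha\ra/\la\alpha,\alpha\ra$, using
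the Killing form. Let $\beta$ be the highest root of $\Delta^+$ and
$\alpha_1,\dots,\alpha_{r-1}$ the simple roots of $\Delta_k^-$. Together
they are the simple roots of the positive system
$\Delta'=\Delta_n^+\cup\Delta_k^-$. The word \emph{dominant} always refers
to $\Delta'$. Note that $\rho_{\alpha_j}=-m_{\alpha_j}/2$. If $r\ge2$ we
take $\alpha_1$ adjacent to $\beta$. Define $\omega\perp\Delta_k$ by
$\omega_\beta=1$, and put
$$\Lambda=\{\lambda\in\fa^*\mid\lambda_\alpha\in\Z\ \ \forall\alpha\in\Delta\},
\qquad
\Lambda^\ell=\{\lambda\in\Lambda\mid\lambda_{\alpha_j}\ge0\ \ \forall j,\
\lambda_\beta\ge\ell\}.$$
Let $\Lambda^{-\infty}=\bigcup_{\ell\in\Z}\Lambda^\ell$, and
$$\ell_0=\lfloor\rho_\beta\rfloor+1,\qquad \Lambda_2=\Lambda^{\ell_0}.$$

If $r=1$, then $X$ is a hyperboloid of dimension $m_\beta+1$. If $r\ge2$,
the classification \cite[Th.~3.2.8]{HO} leaves the following cases, where
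$m'$ is the multiplicity of the short roots.
\begin{itemize}
\item[(a)] All $m_\alpha$ are equal, to $1,2,4$ or $8$.
\item[(b)] $\Delta=B_r$, $r\ge3$, and $m_\beta=m_{\alpha_1}=1$.
\item[(c)] $\Delta=C_r$, $m_\beta=1$, $m'\ge2$, and $m'$ is even if $r>2$.
\item[(d)] $\Delta=C_r$, $m_\beta=3$, $m'=4$. Here
$X=\mathrm{Sp}(2r,\R)/\mathrm{Sp}(r,\C)$.
\end{itemize}
One always has $2\rho\in\Lambda$, and $\rho\in\Lambda$ if all $m_\alpha$
are even. In (c) and (d), $\rho_\beta=\frac12(m_\beta+(r-1)m')$.

\subsection{The semigroup and affine coordinates}
Let $(D,o)$ stand for $(D_+,x_0)$ or $(\Xi_+,\xi_0)$. The set
$U=S^-K_\C\cdot o$ is Zariski open and isomorphic to
$\fs^-\times K_\C\cdot o$. We call the first coordinate $v$.

Let $\cS\subset G_\C$ be the open Olshanski semigroup of the minimal
invariant cone containing $Z_0$. We need these standard properties
\cite{HOO,N94,N00}. It is open and connected, contains $A_+$, and is stable
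under left and right multiplication by $G$ and $\exp\overline\Omega$.
Moreover
$$\cS\cdot o=D,\qquad D\cup G\cdot o\subset U.$$
Since $Z_0$ is interior to the cone, $e^{tZ_0}k\in\cS$ for $k\in K_\C$ and
large $t$. Writing
$e^{tZ_0}\exp(v)k=(\exp(e^{-t}v)e^{Z_0})(e^{(t-1)Z_0}k)$, we get
\begin{equation}\label{eq=absorb}
e^{tZ_0}p\in\cS\quad\text{for $t\gg0$, locally uniformly in }p\in S^-K_\C .
\end{equation}
In the same way $pe^{tZ_0}\in\cS$ for $p\in K_\C S^+$ and $t\gg0$.

Let $R$ and $Q$ be the algebras of regular functions on $U$ for $o=x_0$ and
$o=\xi_0$. For $\mu\in\Lambda^{-\infty}$ there are functions
$\psi_\mu\in R$ and $\phi_\mu\in Q$ with value $t^{-\mu}$ at
$\bar nt\cdot o$, where $\bar n\in\overline N_\C$, $t\in T_\C$. Each
generates an irreducible $K$-module $V_\mu$ of lowest weight $\mu$. The
theorems of Cartan--Helgason and Borel--Weil give
$$R=\bigoplus_{\mu\in\Lambda^{-\infty}}R_\mu,\qquad
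Q=\bigoplus_{\mu\in\Lambda^{-\infty}}Q_\mu,\qquad
R_\mu\simeq\C[\fs^-]\otimes V_\mu\simeq Q_\mu .$$
The projections are denoted by $\pr_\mu$. We identify $R$ and $Q$ as
modules over $K$ and $\C[\fs^-]$ by $\psi_\mu\leftrightarrow\phi_\mu$. The
functions
$$y=\psi_\omega,\qquad u=\phi_\omega$$
are units, and multiplication by $y$ corresponds to multiplication by $u$.

A function has \emph{degree} $N$ if $f(e^{tZ_0}x)=e^{-tN}f(x)$. An element
of $R_\mu$ which is homogeneous of order $j$ in $v$ has degree
$j+\mu(Z_0)$. Put $R^\ell=\bigoplus_{\mu\in\Lambda^\ell}R_\mu=y^\ell R^0$,
let $R^\ell_N$ be its part of degree $N$, and define $Q^\ell,Q_N^\ell$
likewise. The degrees in $R^\ell$ lie in a lattice and are bounded below.
Since $\mu(Z_0)$ is comparable with $|\mu|$ on $\Lambda^0$, the dimension
of $R_N^\ell$ grows polynomially in $N$. The $T$-weights $\kappa$ of
$R_\mu$ and $Q_\mu$ lie in $\mu+\Z_{\ge0}[\Delta^+]$, whence
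\begin{equation}\label{eq=weights}
\kappa_\beta\ge\mu_\beta .
\end{equation}

\subsection{The holomorphic discrete series}\label{ss=hds}
By \cite[Th.~4.5]{GKO},
\begin{equation}\label{eq=le1}
|\psi_\mu(x)|\le1\qquad(x\in X,\ \mu\in\Lambda^0).
\end{equation}
(On $X$ the function $a_H^\mu$ of \cite{GKO} is $\overline{\psi_\mu}$.) The
horospherical Cauchy kernel of \cite{GKO} is the sum of the geometric
series
$$\cK(x^{-1}a\cdot\xi_0)=\sum_{\mu\in\Lambda^1}a^{-\mu}\,
\overline{\psi_\mu(x)}\qquad(x\in X,\ a\in A_+).$$

Let $\lambda\in\Lambda_2$. Then $\psi_\lambda$ generates an irreducible
subspace $L^2(X)_\lambda$ of $L^2(X)$ \cite{OO}. These spaces are mutually
orthogonal, and their Hilbert sum, the Hardy space, embeds continuously in
$\cO(D_+)$ \cite{HOO}. So does the space $L^2(X)^{-\omega}_\lambda$ of
hyperfunction vectors. It consists of the series $\sum f_N$, with
$f_N\in L^2(X)_\lambda$ of degree $N$, such that
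$\|f_N\|_{L^2}=O(e^{\eps N})$ for all $\eps>0$; see \cite{KNO} and
\cite[Prop.~II.4]{K}.

Let $\cO(\Xi_+)_\lambda$ be the space of $\phi\in\cO(\Xi_+)$ with
$\phi(\xi\cdot t)=t^{-\lambda}\phi(\xi)$ for $t\in T$. For $f\in L^2(X)$
the formula
$$\widehat f_\lambda(ga\cdot\xi_0)=a^{-\lambda}\int_Xf(gx)\,
\overline{\psi_\lambda(x)}\,dx\qquad(g\in G,\ a\in A)$$
defines an element of $\cO(\Xi_+)_\lambda$. On $L^2(X)_\lambda$ the
horospherical Cauchy transform is $\widehat f=\widehat f_\lambda$, and it
extends continuously to $L^2(X)_\lambda^{-\omega}$ \cite[\S5]{GKO}.

Suppose that $\lambda_\beta$ is large. Then $f\mapsto\widehat f_\lambda$ is
a bijection between the $K$-finite vectors of $L^2(X)_\lambda$ and those of
$\cO(\Xi_+)_\lambda$, and with $d_X=d\cdot\bc$ one has
\begin{equation}\label{eq=avg}
f(x_0)=d(\lambda)\int_H\widehat f_\lambda(h\cdot\xi_0)\,dh,\qquad
\|\psi_\lambda\|^{2}_{L^2}=d_X(\lambda)^{-1}.
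\end{equation}
See \cite[Th.~II.16, III.6]{K} and \cite[\S\S3, 5]{GKO}. Here $d$ is
Harish-Chandra's formal dimension, a polynomial, and $\bc$ is a
$c$-function. With $\nu=\lambda-\rho$ they are given, up to non-zero
constant factors, by
\begin{align}
d(\lambda)&=\prod_{\alpha\in\Delta'}\nu_\alpha\,
\frac{\Gamma(\nu_\alpha+m_\alpha/2)}{\Gamma(\nu_\alpha+1-m_\alpha/2)},
\label{eq=d}\\
\bc(\lambda)&=\prod_{\alpha\in\Delta_n^+}
\frac{\Gamma(\nu_\alpha+1-m_\alpha/2)}{\Gamma(\nu_\alpha+1)}
\prod_{\alpha\in\Delta_k^-}
\frac{\Gamma(\nu_\alpha)}{\Gamma(\nu_\alpha+m_\alpha/2)},\label{eq=c}\\
d_X(\lambda)&=\prod_{\alpha\in\Delta_n^+}
\frac{\Gamma(\nu_\alpha+m_\alpha/2)}{\Gamma(\nu_\alpha)}
\prod_{\alpha\in\Delta_k^-}
\frac{\Gamma(\nu_\alpha+1)}{\Gamma(\nu_\alpha+1-m_\alpha/2)}.\label{eq=dX}
\end{align}
Formula \eqref{eq=d} is Weyl's polynomial in terms of restricted roots
\cite{GG}. For \eqref{eq=c} see \cite{KO} and \cite[Th.~II.14]{K}.

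\section{The Fr\'echet modules $\cO^\ell(D_+)$ and $\cO^\ell(\Xi_+)$}

\noindent
We now introduce the function spaces and describe them by homogeneous
expansions. Statements about $D$ are written with $R$ and $y$. For
$D=\Xi_+$ read $Q$ and $u$.

\subsection{Order at infinity}
Every $f\in\cO(D)$ has a Fourier expansion $f=\sum_Nf_N$ under the circle
$\exp(i\R Z_0)$. It converges in $\cO(D)$, and $f_N$ has degree $N$.

\begin{definition}\label{def=O}
For $\ell\in\Z$, let $\cO^\ell(D)$ be the space of $f\in\cO(D)$ with
$$f\big(ga\exp(t\check\beta/2)\cdot o\big)=O(e^{-\ell t})
\qquad(t\to+\infty),$$
locally uniformly in $(g,a)\in G\times A_+$.
\end{definition}

The next lemma compensates for the non-compactness of $G\cdot o$.

\begin{lemma}\label{lem=trig}
For each $\eps>0$ there is a compact $K$-invariant set
$B_\eps\subset G\cdot o$ such that
$$\sup_{G\cdot o}|F|\le e^{\eps N}\sup_{B_\eps}|F|\qquad
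\text{for all $N$ and all }F\in R^0_N.$$
Furthermore $0<u\le1$ on $H\cdot\xi_0$.
\end{lemma}

\begin{proof}
One has $G=KA_qH$, where $A_q$ lies in a product of commuting $\tau$-stable
copies of $\mathrm{SU}(1,1)$, attached to strongly orthogonal long roots
$\gamma_j\in\Delta_n^+$ \cite[proof of Th.~4.5]{GKO}. Hence $X$ consists of
the points
\begin{equation}\label{eq=polar}
k\exp\Big(\sum_j\sin\vartheta_j\,Y_j\Big)
\prod_j(\cos\vartheta_j)^{-\check\gamma_j/2}\cdot x_0
\qquad(k\in K,\ |\vartheta_j|<\pi/2)
\end{equation}
for suitable $Y_j\in\fg_\C^{-\gamma_j}$. Indeed, for $\mathrm{SU}(1,1)$ we
may view $X_\C$ as the pairs of distinct points of $\mathbb P^1$, with
$x_0=(1,-1)$. The $A_q$-orbit then consists of the pairs
$(i\sin\vartheta+\cos\vartheta,\,i\sin\vartheta-\cos\vartheta)$.
Similarly, the Cartan decomposition of $G$ and the Gauss decomposition in
$\mathrm{SU}(1,1)$ show that $G\cdot\xi_0$ consists of the points
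\begin{equation}\label{eq=polar2}
k\exp\Big(\sum_j\sin\vartheta_j\,Y'_j\Big)
\prod_j(\cos\vartheta_j)^{-\check\gamma'_j}\,k'\cdot\xi_0
\qquad(k,k'\in K).
\end{equation}
Here the $\gamma_j'$ are Harish-Chandra's strongly orthogonal roots for a
Cartan subalgebra of $\fk$.

For $\mu\in\Lambda^0$ the weights of $V_\mu$ take values in
$[0,C\mu(Z_0)]$ on all these coroots, and only weights in $\Lambda$
contribute on $A\cdot x_0$. So $F\in R^0_N$ is a trigonometric polynomial
of degree $O(N)$ in each $\vartheta_j$. Apply the Bernstein--Walsh
inequality for a circular arc, one variable at a time. It shows that one
loses at most a factor $e^{\eps N}$ by restricting to
$|\vartheta_j|\le\pi/2-\delta$, where $\delta>0$ depends only on $\eps$.

Finally $H=(H\cap K)\exp(\fh\cap\fs)$, and $H\cap K$ acts trivially on
$V_\omega$. On $\exp(\fs)\cdot\xi_0$ we can take $k'=k^{-1}$ in
\eqref{eq=polar2}, and then $u$ is a product of positive powers of the
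$\cos\vartheta_j$.
\end{proof}

When $\ell$ is fixed we write $\|F\|=\sup_{G\cdot o}|y^{-\ell}F|$ for
$F\in R^\ell$.

\begin{proposition}\label{prop=O}
Let $\ell\in\Z$.
\begin{enumerate}
\item $\cO^\ell(D)$ is closed in $\cO(D)$ and stable under
$f\mapsto f(\sigma\,\cdot)$ for $\sigma\in G\cup\cS$.
\item A function $f\in\cO(D)$ lies in $\cO^\ell(D)$ if and only if
$f_N\in R^\ell_N$ for all $N$. Thus $R^\ell$ is the $(\fg,K)$-module of
$K$-finite vectors in $\cO^\ell(D)$.
\item For $\eps>0$ there is a continuous seminorm $\sn_\eps$ on $\cO(D)$
such that $\|f_N\|\le e^{\eps N}\sn_\eps(f)$ for all $N$ and all
$f\in\cO^\ell(D)$.
\item If $f\in\cO^\ell(D)$ and $\sigma\in\cS$, then
$\sum_N\|f(\sigma\,\cdot)_N\|$ is finite and locally bounded in $\sigma$.
In particular $|f(\sigma x)|\le C|y(x)|^\ell$ on $G\cdot o$.
\item $\cO^0(D_+)$ is the space $\cO_{\rm b.a.b.}(D_+)$ of \cite{GKO}. That
is, it consists of the $f\in\cO(D_+)$ which are bounded on
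$gaTA_+\cdot x_0$ for all $g\in G$, $a\in A_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $a_\zeta=\zeta^{-\check\beta/2}$ for $0<|\zeta|\le1$. The point
$a_\zeta\cdot o$ is well defined because $\exp(\pi i\check\beta)\in M_\C$.
For $\sigma\in\cS$ expand
$f(\sigma a_\zeta\cdot o)=\sum_jc_j(\sigma)\zeta^j$. The $c_j$ are
holomorphic on $\cS$ and depend continuously on $f$. The definition says
that $c_j$ vanishes on $GA_+$ for $j<\ell$. Each $Ga$ is maximally totally
real in the connected manifold $\cS$. Hence $f\in\cO^\ell(D)$ if and only
if $c_j\equiv0$ for $j<\ell$, and (i) follows.

(ii) Let $f\in\cO^\ell(D)$ have degree $N$. By \eqref{eq=absorb} it extends
holomorphically to $U$, and $f(pa_\zeta\cdot o)=O(|\zeta|^\ell)$ for all
$p\in S^-K_\C$. For fixed $v$ this condition defines a closed $K$-invariant
subspace of $\cO(K_\C\cdot o)$. As
$\psi_\mu(a_\zeta\cdot o)=\zeta^{\mu_\beta}$, the subspace contains $V_\mu$
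only if $\mu\in\Lambda^\ell$. The $V_\mu$-component of $f$ is entire in $v$
and homogeneous of order $N-\mu(Z_0)$. So it is a polynomial, and it is
zero if $\mu(Z_0)>N$. Thus $f\in R_N^\ell$.

By (i), the converse amounts to $R^\ell\subset\cO^\ell(D)$. This is clear
for $\Xi_+$. For $D_+$ it suffices to examine $c_j(\sigma)$ for $\sigma$
near a point of $A_+$. Write $\sigma=pn$ with $p\in S^-K_\C$ and
$n\in N_\C$ near $\mathbf1$. Since $\alpha(\check\beta)\ge0$ on $\Delta^+$,
the element $a_\zeta^{-1}na_\zeta$ stays near $\mathbf 1$. Therefore
$a_\zeta^{-1}na_\zeta\cdot x_0=\bar nt\cdot x_0$ with
$\bar n\in\overline N_\C$ and $t\in T_\C$ bounded, and
$a_\zeta\bar na_\zeta^{-1}$ is bounded too. So
$\sigma a_\zeta\cdot x_0=p_\zeta a_\zeta\cdot x_0$ with $p_\zeta$ bounded
in $S^-K_\C$. For $F\in R^\ell$ the functions $F(p_\zeta\,\cdot)$ stay
bounded in a finite-dimensional subspace of $R^\ell$. Now
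\eqref{eq=weights} gives $F(\sigma a_\zeta\cdot x_0)=O(|\zeta|^\ell)$.

(iii) Apply Lemma \ref{lem=trig} to $y^{-\ell}f_N$. The set
$B=e^{\eps Z_0}B_\eps\subset D$ is compact and $K$-invariant, so
$\|f_N\|\le Ce^{2\eps N}\sup_B|f_N|\le Ce^{2\eps N}\sup_B|f|$.

(iv) Write $\sigma=\sigma_1e^{tZ_0}$ with $\sigma_1\in\cS$ and $t>0$. Apply
(iii) to $f(\sigma_1\,\cdot)$ with $\eps<t$.

(v) Expand $f(gt\cdot x_0)=\sum_\kappa b_\kappa(g)t^{-\kappa}$ on $TA_+$.
Then $f\in\cO^0(D_+)$ means that $\kappa_\beta\ge0$ whenever
$b_\kappa\not\equiv0$. Boundedness means that these $\kappa$ are
non-negative on $\Omega$. The two conditions agree, because the set of
these $\kappa$ is invariant under $\cW_k=N_{H\cap K}(\fa)/Z_{H\cap K}(\fa)$
and $\overline\Omega$ is generated by $\cW_k\check\beta$
\cite[(1.2)]{GKO}.
\end{proof}

\subsection{Extension of intertwining operators}
The continuity of an intertwining operator can be tested along one ray. Let
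$(D',o',U')$ also be one of our two triples.

\begin{lemma}\label{lem=ext}
Let $E\subset\C[U]$ be a $\fg$-submodule whose closure $\overline E$ in
$\cO(D)$ is stable under $G\cup\cS$. Let $\Phi:E\to\C[U']$ be a $\fg$-map.
Suppose that for each $t>0$ the functional
$F\mapsto(\Phi F)(e^{tZ_0}\cdot o')$ is continuous in the topology of
$\cO(D)$. Then $\Phi$ extends to a continuous map $\overline E\to\cO(D')$
which commutes with $G\cup\cS$.
\end{lemma}

\begin{proof}
By the Hahn--Banach and Riesz theorems the functional is given by a
compactly supported measure $\varsigma_t$ on $D$. Then
$$(\Phi F)(\sigma e^{tZ_0}\cdot o')=\int_DF(\sigma x)\,d\varsigma_t(x)
\qquad(\sigma\in\cS).$$
Indeed, both sides are holomorphic on the union of $\cS$ and a small ball
around $\mathbf1\in\overline{\cS}$, and they have the same Taylor series at
$\mathbf1$. The orbit maps are open, and the sets $\cS e^{tZ_0}\cdot o'$
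cover $D'$. So $\Phi$ is continuous. The displayed formula persists on
$\overline E$ and shows the equivariance.
\end{proof}

\section{A rational family of intertwining operators}

\noindent
In this section $\ell$ is any fixed integer. We construct the operators
$P_s:Q^\ell\to R^\ell$ and prove that $P_s$ and $P_s^{-1}$ grow
subexponentially in the degree.

\subsection{The Casimir operator}
Choose a basis of root vectors $X_i$ of $\fs^-$ such that
$\tau X_i=\overline{X_i}$ and $\la X_i,\tau X_j\ra=\delta_{ij}$. Then
$\sum[\tau X_i,X_i]=\frac12Z_0$, so the Casimir element of $\fg$ is
$$\sC=\sC_\fk+\tfrac12Z_0+2\sum_iX_i\,\tau(X_i).$$
Let it act from the right at a point $\exp(v)k$ of $S^-K_\C$. On $R_\mu$
and $Q_\mu$ the first two terms give the scalar
$q(\mu)=\la\mu,\mu-2\rho\ra$. The last term vanishes on $Q$. On $R$ we may
replace $\tau X_i$ by $-X_i$. Thus $\sC=q(\mu)$ on $Q_\mu$, while
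\begin{equation}\label{eq=cas}
\sC=q(\mu)-\sB\quad\text{on }R_\mu,\qquad
\sB=2\sum_i\partial^2_{\Ad(k)X_i}.
\end{equation}
The derivatives are taken in $v$. The coefficients of $\sB$ span the
$K$-module $\cB$ of matrix coefficients of $k\mapsto\Ad(k)\sum X_i^2$.

We write $\mu\to\mu'$ if $V_{\mu'}\subset\cB\cdot V_\mu$. A \emph{chain} of
length $n$ is a sequence $\mu^0\to\dots\to\mu^n$. If $\mu\to\mu'$, then
\begin{equation}\label{eq=step}
\mu'-\mu\in(\Delta_n^++\Delta_n^+)\cap2\Z[\Delta].
\end{equation}
The first inclusion holds because $\cB$ is a quotient of $S^2(\fs^+)$. For
the second, let $t\in T$ satisfy $t^{2\alpha}=1$ for all $\alpha\in\Delta$.
Then $t$ normalizes $H_\C\cap K_\C$. Right translation by $t$ is trivial on
$\cB$ and is the scalar $t^{-\mu}$ on $V_\mu$, so $t^{\mu'-\mu}=1$.

By \eqref{eq=step}, a chain which starts in $\Lambda^\ell$ stays there. Put
$q_s(\mu)=q(\mu+s\omega)$. Consider a chain of length $n\ge1$ from
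$\mu\in\Lambda^\ell$ to $\mu'=\mu+\gamma$. Since
$\la\omega,\alpha\ra=|\beta|^2$ on $\Delta_n^+$, we have
\begin{equation}\label{eq=den}
q_s(\mu')-q_s(\mu)=|\gamma|^2+2\la\mu+s\omega-\rho,\gamma\ra
=4n|\beta|^2\big(s-s(\mu,\mu')\big)
\end{equation}
for a number $s(\mu,\mu')\in\frac1{8n}\Z$. Now $\gamma(Z_0)=2n$ and
$\la\mu-\ell\omega,\gamma\ra\ge0$. Hence
\begin{equation}\label{eq=poles}
s(\mu,\mu')\le C_2-C_1n
\end{equation}
with constants $C_1>0$ and $C_2$. For $\ell=\ell_0$ we may take $C_2=0$,
since then $\la\mu-\rho,\gamma\ra>0$. So the set $\cP$ of all
$s(\mu,\mu')$ is closed, discrete and bounded above in $\R$.

\subsection{The operators $P_s$}
Summing over all chains in $\Lambda^\ell$ of all lengths $n\ge0$, define
\begin{equation}\label{eq=P}
P_s=\sum\frac{\pr_{\mu^n}\sB\cdots\pr_{\mu^1}\sB\pr_{\mu^0}}
{\prod_{i=1}^n(q_s(\mu^i)-q_s(\mu^0))},\qquad
P_s'=\sum\frac{\pr_{\mu^n}\sB\cdots\pr_{\mu^1}\sB\pr_{\mu^0}}
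{\prod_{i=0}^{n-1}(q_s(\mu^i)-q_s(\mu^n))}.
\end{equation}
We regard $P_s$ as a map $Q^\ell\to R^\ell$ and $P_s'$ as a map
$R^\ell\to Q^\ell$. They preserve degrees. In each degree the sums are
finite and rational in $s$, with poles in $\cP$. If $q_s$ denotes the
operator $\sum q_s(\mu)\pr_\mu$, then
$$(q_s-\sB)P_s=P_sq_s,\qquad P_s'(q_s-\sB)=q_sP'_s.$$
So $P_s'P_s-1$ commutes with $q_s$ and strictly raises $\mu(Z_0)$. For
generic $s$ this forces it to vanish. Hence $P_s'=P_s^{-1}$.

Let $\mathbb D(X)$ be the algebra of invariant differential operators. It
acts on $\psi_\mu$ by a character $\chi_\mu$. This character depends
polynomially on $\mu\in\fa_\C^*$, and $\chi_\mu=\chi_{\mu'}$ if and only if
$\mu'-\rho\in\cW(\mu-\rho)$. For any differential operator $\sD$ on $U$,
the conjugate $y^{-s}\sD y^s$ is a polynomial in $s$.

\begin{lemma}\label{lem=int}
For $Y\in\fg$, $\sD\in\mathbb D(X)$ and $\mu\in\Lambda^\ell$ one has
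\begin{equation}\label{eq=tw}
y^{-s}Yy^sP_s=P_su^{-s}Yu^s,\qquad
y^{-s}\sD y^sP_s\pr_\mu=\chi_{\mu+s\omega}(\sD)P_s\pr_\mu .
\end{equation}
There is $s_1>0$ such that for $\re s\ge s_1$, $\mu\in\Lambda^\ell$,
$F\in Q_\mu$ and $f\in R^\ell$,
\begin{align}
\int_H(u^sF)(h\cdot\xi_0)\,dh&=\bc(\mu+s\omega)\,(P_sF)(x_0),\label{eq=I}\\
\int_Xf\,\overline{\psi_\mu}\,|y|^{2s}\,dx&=
d_X(\mu+s\omega)^{-1}(\pr_\mu P_s^{-1}f)(\xi_0).\label{eq=II}
\end{align}
\end{lemma}

\begin{proof}
Fix a degree $N$ and a large integer $n$. For $\lambda=\mu+n\omega$ let
$I:Q_\lambda\to L^2(X)_\lambda$ be the inverse of
$f\mapsto d_X(\lambda)\widehat f_\lambda$. It is a $(\fg,K)$-map, and
$I\phi_\lambda=\psi_\lambda$ by \eqref{eq=avg}. Its image is generated by
$\psi_\lambda$, so it lies in $R^{\ell+n}$.

Since $I$ commutes with derivatives in $v$ and is the identity on
$V_\lambda$, the map $I-1$ lowers the order in $v$. Consequently, for
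$F\in Q_\mu$ of degree $N$, both $y^{-n}Iu^nF$ and $P_nF$ differ from $F$
by terms in spaces $R_{\mu'}$ with $\mu'\in\Lambda^\ell$ and
$\mu(Z_0)<\mu'(Z_0)\le N$. Both are annihilated by $q_n-\sB-q_n(\mu)$. For
large $n$ we have $q_n(\mu')\ne q_n(\mu)$ for these finitely many $\mu'$,
and so
$$P_n=y^{-n}Iu^n\qquad\text{on }Q_N^\ell.$$
This, \eqref{eq=avg} and the orthogonality of the $L^2(X)_\lambda$ give all
four identities in a fixed degree, for all large integers $s=n$.

The identities \eqref{eq=tw} are rational in $s$, so they hold in general.
Choose $s_1>\max(0,C_2)$ so large that $u^{s_1+\ell}$ is integrable on
$H\cdot\xi_0$, that $|y|^{s_1+\ell}\in L^2(X)$, and that all arguments of
$\Gamma$ in \eqref{eq=c} and \eqref{eq=dX} are at least $\frac12$ on
$\Lambda^\ell+s_1\omega$. Then both sides of \eqref{eq=I} and \eqref{eq=II}
are holomorphic and of polynomial growth in $\re s\ge s_1$. They agree by
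Carlson's theorem.
\end{proof}

The argument used for $I-1$ also applies to $\sD-\chi_\mu(\sD)$. It shows
that
\begin{equation}\label{eq=tri}
(\sD-\chi_\mu(\sD))R_\mu\subset\bigoplus_{\mu'(Z_0)>\mu(Z_0)}R_{\mu'}
\qquad(\sD\in\mathbb D(X)).
\end{equation}
Suppose that $F\in R$ is a joint eigenfunction, and that $\mu(Z_0)$ is
minimal subject to $\pr_\mu F\neq0$. Then \eqref{eq=tri} shows that the
eigenvalue of $F$ is $\chi_\mu$.

Call a pair $(\mu,\mu')$ in $\Lambda^\ell$ \emph{resonant} if
$\chi_\mu=\chi_{\mu'}$ and a chain of positive length leads from $\mu$ to
$\mu'$.

\begin{lemma}\label{lem=res}
If $\mu\in\Lambda^\ell$ belongs to no resonant pair, then $P_s\pr_\mu$ and
$\pr_\mu P_s^{-1}$ are regular at $s=0$, and their values there are
$(\fg,K)$-maps.
\end{lemma}

\begin{proof}
Suppose that $P_sF$ has a pole at $0$ for some $F\in Q_\mu$. By
\eqref{eq=tw} its leading Laurent coefficient is an eigenfunction for
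$\chi_\mu$. Its components lie at the ends of chains of positive length
from $\mu$. The observation above then produces a resonant pair
$(\mu,\mu')$.

Suppose that $\pr_\mu P_s^{-1}$ has a pole on $R^\ell_N$, with leading
coefficient $\Pi$. By \eqref{eq=tw}, $\sD$ preserves $R^\ell_N$ and
$\Pi\sD=\chi_\mu(\sD)\Pi$. Take $\mu'$ with $\Pi\pr_{\mu'}\ne0$ and
$\mu'(Z_0)$ maximal. Then $(\mu',\mu)$ is resonant by \eqref{eq=tri}.

The last assertion is \eqref{eq=tw} at $s=0$.
\end{proof}

\subsection{The basic estimate}

\begin{proposition}\label{prop=est}
There is an integer $k$, and for each $\eps>0$ there are continuous
seminorms $\sn$ on $\cO(\Xi_+)$ and $\cO(D_+)$, with the following
property. Let $\Sigma\subset\C\setminus\cP$ be closed in $\C$ and contained
in some strip $-b_0\le\re s\le s_1$. Then
\begin{align*}
|(P_s\pr_\mu\phi_N)(x_0)|&\le C_{\Sigma,\eps}(1+|s|)^ke^{\eps N}\sn(\phi),\\
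|(\pr_\mu P_s^{-1}f_N)(\xi_0)|&\le C_{\Sigma,\eps}(1+|s|)^ke^{\eps N}\sn(f)
\end{align*}
for all $s\in\Sigma$, $\mu\in\Lambda^\ell$, $N$, $\phi\in\cO^\ell(\Xi_+)$
and $f\in\cO^\ell(D_+)$. Such estimates also hold at $s=0$, uniformly for
all $\mu$ which belong to no resonant pair.
\end{proposition}

\begin{proof}
Let $g(s)$ be either of the two rational functions on the left, and let $F$
stand for $\phi$ or $f$. We may assume that $\mu(Z_0)\le N$.

\emph{A good bound on the line $\re s=s_1$.} By Stirling's formula,
$\bc(\mu+s\omega)^{-1}$ and $d_X(\mu+s\omega)$ are
$O((1+|\mu|+|s|)^k)$ there, for some $k$. Averaging over $T$ gives
$\|\pr_\mu\phi_N\|\le\|\phi_N\|$, and \eqref{eq=le1} gives
$|\psi_\mu|\le|y|^\ell$ on $X$. So \eqref{eq=I}, \eqref{eq=II} and
Proposition \ref{prop=O}(iii) yield
\begin{equation}\label{eq=fine}
|g(s)|\le(1+|s|)^ke^{\eps N}\sn'(F)\qquad(\re s=s_1),
\end{equation}
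with a seminorm $\sn'$ depending only on $\eps$.

\emph{A crude bound on the half plane $\re s\ge-b$.} By \eqref{eq=den},
each denominator in \eqref{eq=P} is, up to sign, a product
$\prod_{i=1}^n4i|\beta|^2(s-x_i)$ with $x_i\in\cP$ and $x_i\le C_2-C_1i$.
There is an integer $i_b$ such that $|s-x_i|\ge C_1i/2$ for $i\ge i_b$. Put
$$\varpi_b(s)=\prod_{x\in\cP,\ x>-b-1}\Big(\frac{s-x}{s+b+1}\Big)^{i_b}.$$
This function is bounded on the half plane and cancels the small factors
with $i<i_b$. So $\varpi_b$ divided by the denominator is at most
$C_bC^n/n!^2$ in modulus. Here and in the rest of the proof $C$ is
independent of $b$.

Let $\|\cdot\|_0$ be the $L^2$-norm on the product of $K\cdot o$ with the
unit torus of $\fs^-$ in the basis $X_i$. The projections $\pr_\mu$ are
orthogonal for it, and $\sB$ has norm at most $C(1+|N|)^2$ on $R_N^\ell$.
By \eqref{eq=step}, at most $C^n$ chains of length $n$ start or end at
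$\mu$. Hence $\varpi_bP_s\pr_\mu$ and $\varpi_b\pr_\mu P_s^{-1}$, viewed as
operators on $R^\ell_N$, have norm at most
$$C_b\sum_n\frac{C^n(1+|N|)^{2n}}{n!^2}\le C_b'e^{C'N}.$$
The norms $\|\psi_\mu\|_0$ and $\|\phi_\mu\|_0$ lie between
$(\dim V_\mu)^{-1/2}$ and $1$. So the identification of $Q_N^\ell$ with
$R_N^\ell$ costs only a polynomial factor in $N$, and so does evaluation at
$o$. Finally \eqref{eq=absorb} gives $\|F_N\|_0\le e^{CN}\sn''(F)$ for a
fixed seminorm $\sn''$. Altogether
\begin{equation}\label{eq=crude}
|\varpi_b(s)g(s)|\le C_be^{CN}\sn''(F)\qquad(\re s\ge-b).
\end{equation}

\emph{Interpolation.} Apply the three lines theorem to
$(s+b+1)^{-k}\varpi_b(s)g(s)$ on the strip $-b\le\re s\le s_1$. At a point
of $\Sigma$, the bound \eqref{eq=crude} enters with exponent at most
$(s_1+b_0)/(s_1+b)$. Choose $b$ so large that this is at most $\eps/C$.
Since $|\varpi_b|$ is bounded below on $\Sigma$, we obtain the claim with
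$2\eps$ in place of $\eps$ and with $\sn=\sn'+\sn''$.

The statement about $s=0$ follows from Lemma \ref{lem=res} and the maximum
principle, with $\Sigma$ a small circle around $0$.
\end{proof}

\section{The horospherical Cauchy transform}

\noindent
Throughout this section $\ell=\ell_0$. We determine the range of the
transform, express it as a Cauchy integral, and invert it.

\subsection{The isomorphism}
By \eqref{eq=poles} we have $\cP\subset(-\infty,-C_1]$. So
$P_0:Q^{\ell_0}\to R^{\ell_0}$ is an isomorphism of $(\fg,K)$-modules.
Since $y^{\ell_0}\in L^2(X)$, Lemma \ref{lem=trig} gives
$R^{\ell_0}\subset L^2(X)$. As $R^{\ell_0}$ is stable under $\fg$, its
elements are smooth vectors.

It follows that $Q_\lambda$ is unitarizable, hence semisimple, for
$\lambda\in\Lambda_2$. Every non-zero submodule contains a function
independent of $v$, and therefore contains $V_\lambda$. So $Q_\lambda$ is
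irreducible. Since $P_0\phi_\lambda=\psi_\lambda$, we conclude that
\begin{equation}\label{eq=Kfin}
P_0Q_\lambda=\{K\text{-finite vectors of }L^2(X)_\lambda\}
\qquad(\lambda\in\Lambda_2).
\end{equation}

\begin{theorem}\label{th=iso}
The space $\cO^{\ell_0}(D_+)$ is the closure of
$\sum_{\lambda\in\Lambda_2}L^2(X)_\lambda^{-\omega}$ in $\cO(D_+)$, and it
contains the Hardy space. The horospherical Cauchy transform extends
uniquely to a topological isomorphism
$$\cO^{\ell_0}(D_+)\to\cO^{\ell_0}(\Xi_+),\qquad f\mapsto\widehat f,$$
and this isomorphism commutes with $G\cup\cS$.
\end{theorem}

\begin{proof}
The first sentence follows from \eqref{eq=Kfin} and Proposition
\ref{prop=O}. For $f\in R^{\ell_0}$ the integral in \eqref{eq=II} converges
for $\re s\ge0$, so the identity holds at $s=0$. It says that the
$\fg$-maps $f\mapsto\widehat f_\mu$ and $d_X(\mu)^{-1}\pr_\mu P_0^{-1}$
agree after evaluation at $\xi_0$. Hence they are equal, and
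\begin{equation}\label{eq=hat}
\widehat f=\sum_{\mu\in\Lambda_2}d_X(\mu)^{-1}\pr_\mu P_0^{-1}f,\qquad
f=\sum_{\mu\in\Lambda_2}d_X(\mu)P_0\pr_\mu\widehat f
\qquad(f\in R^{\ell_0}).
\end{equation}
By \eqref{eq=dX}, $d_X^{\pm1}$ grows at most polynomially on $\Lambda_2$.
Evaluation at $e^{tZ_0}\cdot o$ instead of $o$ multiplies the terms of
degree $N$ by $e^{-tN}$. So Proposition \ref{prop=est}, with $\eps<t$,
shows that both maps in \eqref{eq=hat} satisfy the hypothesis of Lemma
\ref{lem=ext}. Their extensions are inverse to each other by density.
\end{proof}

The extension is the Cauchy integral of \cite{GKO}, taken over a translate
of $X$ inside the tube. Note that every point of $\Xi_+$ can be written as
$\sigma a\cdot\xi_0$ with $\sigma\in\cS$ and $a\in A_+$.

\begin{proposition}\label{prop=cauchy}
Let $B_1\subset B_2\subset\cdots$ be compact $T$-invariant sets with union
$X$. For $f\in\cO^{\ell_0}(D_+)$, $\sigma\in\cS$ and $a\in A_+$,
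$$\widehat f(\sigma a\cdot\xi_0)=\lim_{j\to\infty}\int_{B_j}
f(\sigma x)\,\cK(x^{-1}a\cdot\xi_0)\,dx .$$
For $f$ in the Hardy space this also holds with $\sigma\in G$.
\end{proposition}

\begin{proof}
Put $F=f(\sigma\,\cdot)$. In both cases $\sum F_N$ converges to $F$ in
$L^2(X)$ and in $\cO(D_+)$. The series for $\cK$ converges uniformly on
$X$. If $\mu_\beta<\ell_0$, then $\mu$ is not a $T$-weight of $R^{\ell_0}$,
by \eqref{eq=weights}. So $\int_{B_j}F\overline{\psi_\mu}=0$ for these
$\mu$. The remaining part of the series converges in $L^2(X)$, because
$|\psi_\mu|\le|y|^{\ell_0}$ for $\mu\in\Lambda_2$. The limit is therefore
$\sum_N\widehat{F_N}(a\cdot\xi_0)=\widehat F(a\cdot\xi_0)
=\widehat f(\sigma a\cdot\xi_0)$.
\end{proof}

\subsection{Inversion}
As in \cite{GKO}, the dual transform of a function $\phi$ on $\Xi_+$ is
$$\phi^\vee(ga\cdot x_0)=\int_H\phi(gah\cdot\xi_0)\,dh
\qquad(g\in G,\ a\in A_+).$$
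The operator $\cL$ is the differential operator with constant coefficients
along the right $A$-orbits which multiplies $a^{-\lambda}$ by $d(\lambda)$,
for all $\lambda\in\fa_\C^*$. Both operations make sense for smooth
functions. The function $1/u$ is regular on all of $\Xi$, being a matrix
coefficient of the representation with highest weight $\omega$. We put
$$|\xi|=|u(\xi)|^{-1}.$$

\begin{theorem}\label{th=inv}
Let $f\in\cO^{\ell_0}(D_+)$.
\begin{enumerate}
\item For $\eps>0$ the integral $(\cL(e^{-\eps|\xi|}\widehat f\,))^\vee$
converges absolutely, and
$$f=\lim_{\eps\searrow0}\big(\cL(e^{-\eps|\xi|}\widehat f\,)\big)^\vee$$
locally uniformly on $D_+$.
\item If $m_\beta\le2$, then $f=(\cL\widehat f\,)^\vee$, with an absolutely
convergent integral.
\item If $m_\beta\ge3$, then $\cL\widehat f=0$ whenever
$f\in L^2(X)^{-\omega}_\lambda$ and $\lambda_\beta=\ell_0$.
\end{enumerate}
\end{theorem}

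\begin{proof}
(i) Put $\phi=\widehat f$ and fix $\sigma\in GA_+$. All constants below are
locally uniform in $\sigma$. Since $|\xi\cdot a|=a^\omega|\xi|$, Leibniz'
rule gives finite sums
\begin{equation}\label{eq=leib}
\cL(|u|^s\phi)=|u|^s\sum_js^j\phi^{(j)},\qquad
\cL(e^{-\eps|\xi|}\phi)=e^{-\eps|\xi|}\sum_j(\eps|\xi|)^j\tilde\phi^{(j)}
\end{equation}
with $\phi^{(j)},\tilde\phi^{(j)}\in\cO^{\ell_0}(\Xi_+)$. By Proposition
\ref{prop=O}(iv), these functions are $O(u(h\cdot\xi_0)^{\ell_0})$ at
$\sigma h\cdot\xi_0$, and $|u(\sigma h\cdot\xi_0)|\le Cu(h\cdot\xi_0)$.
This proves absolute convergence. It also shows that
$$J(s)=(\cL(|u|^s\phi))^\vee(\sigma\cdot x_0)$$
is polynomially bounded on $\re s=s_1$. By Mellin inversion,
\begin{equation}\label{eq=mellin}
\big(\cL(e^{-\eps|\xi|}\phi)\big)^\vee(\sigma\cdot x_0)
=\frac1{2\pi i}\int_{\re s=s_1}\Gamma(s)\,\eps^{-s}J(s)\,ds .
\end{equation}

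To continue $J$ we replace $|u|^s$ by a holomorphic function. Write
$\sigma=\sigma_1e^{tZ_0}$ with $\sigma_1\in\cS$ and $t>0$. The quotient
$u(\sigma_1\xi)/u(\xi)$ is a holomorphic function without zeros which
factors through the fibration $\Xi_+\to G/K$. So it has a holomorphic
logarithm $\eta_1$, constant along the right $T_\C$-orbits. The map
$g\mapsto\tau(\overline g)$ induces an antiholomorphic involution
$\xi\mapsto\xi^c$ of $\Xi_+$. Put
$$\eta(\xi)=\tfrac12\big(\eta_1(\xi)+\overline{\eta_1(\xi^c)}\big),\qquad
\phi^s=e^{s\eta}\,\phi(\sigma_1\,\cdot)\in\cO^{\ell_0}(\Xi_+).$$
The points of $\Xi_+\cap e^{tZ_0}HA\cdot\xi_0$ are fixed by the involution,
and $u>0$ there. At these points
$|u(\sigma_1\xi)|^s\phi(\sigma_1\xi)=u(\xi)^s\phi^s(\xi)$.

Expand $\phi^s=\sum\pr_\mu\phi^s_N$. The operator $\cL$ multiplies
$u^s\pr_\mu\phi^s_N$ by $d(\mu+s\omega)$. Proposition \ref{prop=O}(iii)
allows termwise integration. So \eqref{eq=I} gives, for $\re s=s_1$,
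\begin{equation}\label{eq=J}
J(s)=e^{-ts\,\omega(Z_0)}\sum_{N,\mu}e^{-tN}d_X(\mu+s\omega)\,
(P_s\pr_\mu\phi^s_N)(x_0).
\end{equation}

Put $\delta=\frac12\min(C_1,\frac14)$. For $\alpha\in\Delta_n^+$ we have
$(\mu-\rho)_\alpha>0$ and $\omega_\alpha\in\{1,2\}$. Hence by \eqref{eq=dX}
the terms of \eqref{eq=J} have no poles outside $(-\infty,-2\delta]$. In
each vertical strip, at a positive distance from this half line,
$d_X(\mu+s\omega)$ is polynomially bounded in $(\mu,s)$. By Proposition
\ref{prop=est}, the series continues $J$ holomorphically to
$\{\re s\le s_1\}\setminus(-\infty,-2\delta]$. By \eqref{eq=hat} and
Theorem \ref{th=iso},
$$J(0)=f(\sigma_1e^{tZ_0}\cdot x_0)=f(\sigma\cdot x_0).$$

The seminorm $\sn$ in Proposition \ref{prop=est} does not depend on the
strip, and $\sn(\phi^s)=O(e^{C|s|})$. Thus
$$|J(s)|\le C_be^{C|\im s|}\qquad(-b\le\re s\le s_1,\ |\im s|\ge1),$$
with $C$ independent of $b$. On the right edge $J$ is polynomially bounded.
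Apply the Phragm\'en--Lindel\"of theorem to
$J(s)\exp(\mp iC(s-s_1)^2/(2s_1+2b))$ in the upper and lower half strips.
Up to a polynomial factor, it improves the exponent $C$ to
$C(s_1-\re s)/(s_1+b)$. Taking $b$ large, we get $J(s)=O(e^{|\im s|})$ for
$-\delta\le\re s\le s_1$.

As $1<\pi/2$, the decay of $\Gamma$ lets us move the contour in
\eqref{eq=mellin} to $\re s=-\delta$. The result is
$J(0)+O(\eps^\delta)$.

(ii) Let $s\ge\ell_0$ be real and $\nu=s\omega-\rho$. For long
$\alpha\in\Delta_n^+$ we have $\nu_\alpha>0\ge m_\alpha/2-1$. The coroot of
a short $\alpha\in\Delta_n^+$ involves the coroot of a short $\alpha_j$, so
$\nu_\alpha\ge\nu_{\alpha_j}=m_\alpha/2$. By \eqref{eq=c}, $\bc(s\omega)$
has no pole on $[\ell_0,\infty)$. For large $s$ it equals
$\int_Hu(h\cdot\xi_0)^s\,dh$, by \eqref{eq=I}. By Landau's theorem on
Laplace transforms of positive measures, this integral converges at
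$s=\ell_0$. Now (ii) follows from (i), \eqref{eq=leib} and dominated
convergence.

(iii) The list in Subsection \ref{ss=roots} shows that
$\rho_\beta\in m_\beta/2+\Z$. So $\nu_\beta=\ell_0-\rho_\beta$ equals
$\frac12$ for odd $m_\beta$ and $1$ for even $m_\beta$. In both cases
$\nu_\beta+1-m_\beta/2$ is an integer $\le0$, and $d(\lambda)=0$ by
\eqref{eq=d}.
\end{proof}

\section{Beyond square integrability}

\noindent
We turn to orders $\ell<\ell_0$, where resonant pairs can occur. We first
treat a single eigenspace and then the whole of $\cO^\ell(D_+)$.

\subsection{Joint eigenspaces}
For $\lambda\in\fa_\C^*$ let $\cO^\ell(D_+)_\lambda$ be the joint
eigenspace of $\mathbb D(X)$ in $\cO^\ell(D_+)$ for the character
$\chi_\lambda$. Put
$$O^\ell(\lambda)=\Lambda^\ell\cap\big(\cW(\lambda-\rho)+\rho\big).$$

\begin{theorem}\label{th=eigen}
Let $\ell\in\Z$ and $\lambda\in\fa_\C^*$.
\begin{enumerate}
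\item $\cO^\ell(D_+)_\lambda\ne0$ if and only if
$O^\ell(\lambda)\ne\emptyset$.
\item If $O^\ell(\lambda)=\{\lambda\}$, then
$\cO^\ell(D_+)_\lambda\simeq\cO(\Xi_+)_\lambda$ as Fr\'echet $G$-modules.
\item Let $\lambda\in\Lambda_2$ and $\ell\le\ell_0$. Then
$$\cO^\ell(D_+)_\lambda=L^2(X)_\lambda^{-\omega}\iff
O^\ell(\lambda)=\{\lambda\}.$$
The inequality $\lambda_\beta+\ell>2\rho_\beta$ is sufficient for this. It
is also necessary if $\rho_\beta\in\Z$ or if $\Delta$ is of type $A_1$ or
$C_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The homogeneous components of an eigenfunction are eigenfunctions in
$R^\ell$. By the observation after \eqref{eq=tri}, each non-zero one has a
non-zero component at some $\mu\in O^\ell(\lambda)$. Conversely, such a
$\mu$ provides the eigenfunction $\psi_\mu$.

(ii) Here $\lambda$ belongs to no resonant pair. Let $\Phi$ and $\Phi'$ be
the values of $P_s\pr_\lambda$ and $\pr_\lambda P_s^{-1}$ at $0$. By
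Proposition \ref{prop=est} and Lemma \ref{lem=ext} they extend to
continuous $G$-maps $\cO(\Xi_+)_\lambda\to\cO^\ell(D_+)_\lambda$ and
$\cO^\ell(D_+)\to\cO(\Xi_+)_\lambda$, with $\Phi'\Phi=1$. Let $F\in R^\ell$
be an eigenfunction. Then $F-\Phi\pr_\lambda F$ is an eigenfunction with no
component at $\lambda$, so it is zero. By density, $\Phi\Phi'=1$ on the
eigenspace.

(iii) The inclusion $\supset$ always holds. Suppose that
$O^\ell(\lambda)=\{\lambda\}$ and $f\in\cO^\ell(D_+)_\lambda$. We have just
seen that $f_N\in P_0Q_\lambda\subset R^{\ell_0}$. Proposition
\ref{prop=O}(ii) gives $f\in\cO^{\ell_0}(D_+)$, and part (iii) of that
proposition gives $\|f_N\|_{L^2}=O(e^{\eps N})$. So
$f\in L^2(X)^{-\omega}_\lambda$ by \eqref{eq=Kfin}. If instead
$O^\ell(\lambda)$ contains some $\mu\ne\lambda$, then $\psi_\mu$ is a
$K$-finite element of the eigenspace. It is not in $P_0Q_\lambda$, whose
$\fs^-$-invariants are $V_\lambda$.

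For the last two assertions, note that $\nu=\lambda-\rho$ is dominant and
regular. Let $\mu=w\nu+\rho\in\Lambda^\ell$ with $w\ne1$. Then
$w^{-1}\alpha_j\in\Delta'$ for all $j$. Hence $w^{-1}\beta\in-\Delta'$ and
$w\notin\cW_k$. The weight $w\omega\ne\omega$ is not dominant, but it is
non-negative on the $\alpha_j$. So $(w\omega)_\beta\le-1$. Since
$\nu-\nu_\beta\omega$ is dominant, we get $(w\nu)_\beta\le-\nu_\beta$. That
is,
$$\ell\le\mu_\beta\le2\rho_\beta-\lambda_\beta.$$
This proves sufficiency. For $w=s_\beta$, the weight
$\mu=\lambda-2\nu_\beta\beta$ has $\mu_{\alpha_j}\ge0$ and
$\mu_\beta=2\rho_\beta-\lambda_\beta$. It lies in $\Lambda$ if
$\rho_\beta\in\Z$ or if $\beta\in\Lambda$. The latter holds in types $A_1$
and $C_r$.
\end{proof}

\begin{corollary}\label{cor=conj}
The equality $\cO_{\rm b.a.b.}(D_+)_\lambda=L^2(X)^{-\omega}_\lambda$,
conjectured in \cite{GKO} for $\lambda\in\Lambda_2$, holds if and only if
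$O^0(\lambda)=\{\lambda\}$. It holds for all integrable parameters, that
is, for $\lambda_\beta>2\rho_\beta$. On every $X$ it fails for some
$\lambda\in\Lambda_2$. On the other hand,
$\cO^{\ell_0}(D_+)_\lambda=L^2(X)_\lambda^{-\omega}$ for all
$\lambda\in\Lambda_2$.
\end{corollary}

\begin{proof}
By Theorem \ref{th=eigen} and Proposition \ref{prop=O}(v), only the
counterexample remains to be given. If $\rho_\beta\in\Z$, then
$\ell_0\le2\rho_\beta$ and $\lambda=\ell_0\omega$ will do. Otherwise
$m_\beta$ is odd. Let $\rho'$ be the analogue of $\rho$ for $\Delta'$, and
take $\lambda=\rho+\rho'=(\rho_\beta+m_\beta/2)\omega\in\Lambda_2$. As
$\rho'\in\cW(-\rho)$, we have $0\in O^0(\lambda)$.
\end{proof}

\subsection{The exact range}
We need to know that certain steps $\mu\to\mu'$ occur. The letters (a)--(d)
refer to the list in Subsection \ref{ss=roots}.

\begin{lemma}\label{lem=pieri}
Let $\alpha\in\Delta_n^+$, and let $\mu$ and $\mu'=\mu+2\alpha$ lie in
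$\Lambda^{-\infty}$.
\begin{enumerate}
\item If $\alpha=\beta$, then $\mu\to\mu'$.
\item If $\alpha=s_{\alpha_1}\beta$ and $\mu_{\alpha_1}=0$, then
$\mu\to\mu'$.
\item Let $\alpha=\beta+\alpha_1$. In case {\rm(c)}, $\mu\to\mu'$. In case
{\rm(d)}, $\mu\to\mu'$ if and only if $\mu_{\alpha_1}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_\mu\in V_\mu$ be the spherical function of $K/H\cap K$. Let
$\Theta\in\cB$ be the diagonal matrix coefficient of $\sum X_i^2$. Then
$\cB\cdot V_\mu$ is the space of matrix coefficients of one vector in a
tensor product, and $\Theta\varphi_\mu$ is its diagonal coefficient. So
$\mu\to\mu'$ if and only if $\varphi_{\mu'}$ occurs in $\Theta\varphi_\mu$.
By orthogonality on $K$, this holds if and only if $\varphi_\mu$ occurs in
$\overline\Theta\varphi_{\mu'}$.

Restrict to $T$ and write $e^\kappa(t)=t^{-\kappa}$. Then
$\overline\Theta=\sum_{\gamma\in\Delta_n^+}m_\gamma e^{-2\gamma}$. The
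function $\varphi_\kappa$ has exponents in
$\kappa-2\sum\Z_{\ge0}\alpha_j$, with a non-zero coefficient at $\kappa$.
The leading exponent of $\overline\Theta\varphi_{\mu'}$ is therefore
$\mu'-2\beta$, and (i) follows.

For (ii) and (iii), keep only the exponents on the ray
$\mu'-2\beta-2\Z_{\ge0}\alpha_1$. Only those $\varphi_\kappa$ with $\kappa$
on this ray contribute. The part of $\varphi_\kappa$ with exponents in
$\kappa-2\Z_{\ge0}\alpha_1$ is $s_{\alpha_1}$-invariant and satisfies the
radial Laplace equation of the system $\{\pm\alpha_1\}$. Put
$e^{\alpha_1}=e^{i\vartheta}$. Up to a non-zero constant and an exponential
orthogonal to $\alpha_1$, this part is thus the Gegenbauer polynomial
$G_n(\cos\vartheta)$ of index $m_{\alpha_1}/2$ and degree
$n=\kappa_{\alpha_1}$. The corresponding part of $\overline\Theta$ is
$$\Theta_1=\sum_{j=0}^pm_{\beta+j\alpha_1}\cos((p-2j)\vartheta),\qquad
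p=-2\beta_{\alpha_1}.$$
So $\mu\to\mu'$ if and only if $G_n$ occurs in $\Theta_1G_{n'}$, where
$n=\mu_{\alpha_1}$ and $n'=\mu'_{\alpha_1}$.

In (ii) we have $n=0$ and $n'=p$. The claim holds because $\Theta_1$ has
degree exactly $p$ in $\cos\vartheta$. In (iii) we have $n=n'$ and
$\Theta_1=2m_\beta\cos2\vartheta+m'$. In case (c) this is non-negative, so
$\Theta_1G_n^2$ has a positive integral. In case (d),
$\Theta_1=12\cos^2\vartheta-2=G_2$. By the linearization formula for
Gegenbauer polynomials, $G_n$ occurs in $G_2G_n$ exactly for $n\ge1$.
\end{proof}

Define
$$\delta_X=\begin{cases}
\infty&\text{if $r=1$ and $m_\beta$ is odd},\\
m'/4&\text{in case (c) with $m'$ even},\\
3/2&\text{in case (d)},\\
1/2&\text{otherwise}.\end{cases}$$
In the first three cases $\rho_\beta\in\frac12+\Z$.

\begin{theorem}\label{th=range}
For $\ell\in\Z$ the following are equivalent.
\begin{enumerate}
\item $\ell\ge\rho_\beta-\delta_X$.
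\item There is an isomorphism of Fr\'echet $G$-modules
$\cO^\ell(D_+)\to\cO^\ell(\Xi_+)$ which agrees with the horospherical
Cauchy transform on $\cO^\ell(D_+)\cap\cO^{\ell_0}(D_+)$.
\item There is a continuous injective $G$-map $\cO^\ell(D_+)\to\cO(\Xi_+)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $\nu=\mu-\rho$ for $\mu\in\Lambda^\ell$. In type $C_r$ we take
$\Delta_n^+=\{e_i+e_j\mid i\le j\}$, $\beta=2e_1$ and
$\alpha_j=e_{j+1}-e_j$, and we put $x_i=\nu_{2e_i}$. Then
\begin{equation}\label{eq=Cr}
x_1=\nu_\beta,\qquad x_{j+1}-x_j=\mu_{\alpha_j}+m'/2,\qquad
\nu_{e_i+e_j}=x_i+x_j\quad(i\ne j).
\end{equation}

(i)$\Rightarrow$(ii). It suffices to show that $\Lambda^\ell$ contains no
resonant pair. Indeed, $P_0$ is then an isomorphism by Lemma \ref{lem=res}.
We use the formulas \eqref{eq=hat} on $\Lambda^\ell$, with $d_X(\mu)$
replaced by $1$ for $\mu\notin\Lambda_2$. Proposition \ref{prop=est} and
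Lemma \ref{lem=ext} apply as in Theorem \ref{th=iso}.

Suppose that $(\mu,\mu')$ is resonant, with $\mu'-\rho=w\nu$. By
\eqref{eq=step} we have $w\nu-\nu\in2\Z[\Delta]$ and
$(w\nu)(Z_0)>\nu(Z_0)$. The first condition places $w$ in the Weyl group of
$\{\alpha\mid\nu_\alpha\in\Z\}$ \cite[\S3.4]{Hu}. The second shows that
$\nu$ is not dominant for this subsystem. As $\nu$ is positive on
$\Delta_k^-$, we find that
\begin{equation}\label{eq=neg}
\nu_\alpha\in\Z_{<0}\quad\text{for some }\alpha\in\Delta_n^+.
\end{equation}
We go through the four cases in the definition of $\delta_X$.

In the first case $\nu_\beta\notin\Z$, which contradicts \eqref{eq=neg}.

In the second and third cases all $x_i$ lie in $\frac12+\Z$, so
\eqref{eq=neg} requires $x_1+x_2<0$. In the second case
$x_1+x_2\ge-2\delta_X+m'/2=0$, a contradiction. In the third case the only
possibility is $(x_1,x_2)=(-\frac32,\frac12)$, and then $\mu_{\alpha_1}=0$.
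The element $w$ changes an even number of signs and increases $\sum x_i$,
so it changes exactly the signs of $x_1$ and $x_2$. This gives
$\mu'=\mu+2(\beta+\alpha_1)$. The chain must have length one, which Lemma
\ref{lem=pieri}(iii) excludes.

In the last case $\nu_\beta\ge-\frac12$. For $\alpha\in\Delta_n^+$ write
$\check\alpha=\omega_\alpha\check\beta+\sum n_j\check\alpha_j$. Here
$\omega_\alpha\le2$, and some $n_j>0$ if $\omega_\alpha=2$. So
$\nu_\alpha>-1$, again a contradiction.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The Casimir operator is a scalar on each
$\cO(\Xi_+)_\mu$, so it has no non-trivial Jordan block on $\cO(\Xi_+)$. By
(iii) it is diagonalizable on every $R_N^\ell$. We claim that this rules
out
\begin{equation}\label{eq=obs}
\mu\in\Lambda^\ell,\qquad\mu\to\mu'=\mu+2\alpha,\qquad\nu_\alpha=-1 .
\end{equation}
In this situation $q(\mu')-q(\mu)=4|\alpha|^2(\nu_\alpha+1)=0$. There is an
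$F\in R_\mu$, quadratic in $v$, with $\pr_{\mu'}\sB F\ne0$. The function
$(\sC-q(\mu))F=-\sB F$ does not depend on $v$, so its components are
eigenfunctions of $\sC$. One of them is non-zero and has eigenvalue
$q(\mu)$. This is impossible if $\sC$ is diagonalizable.

Assume now that $\ell<\rho_\beta-\delta_X$. We construct \eqref{eq=obs}.
The coordinates $\mu_{\alpha_j}$ which we do not specify are taken large,
so that $\mu'\in\Lambda^{-\infty}$.

If $\rho_\beta\in\Z$, take $\nu_\beta=-1$ and $\alpha=\beta$.

In the second and third cases take $\mu_\beta=\ell$,
$\alpha=\beta+\alpha_1$ and $\mu_{\alpha_1}=-1-2\nu_\beta-m'/2$. This
integer is non-negative, and in case (d) it is at least $2$. By
\eqref{eq=Cr}, $\nu_\alpha=-1$.

In the remaining cases $\rho_\beta\notin\Z$ and $r\geq2$, and the list
shows that $m_{\alpha_1}=1$. Take $\nu_\beta=-\frac32$, $\mu_{\alpha_1}=0$
and $\alpha=s_{\alpha_1}\beta$. Then
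$\check\alpha=\check\beta+\check\alpha_1$, so
$\nu_\alpha=-\frac32+\frac12=-1$.

In each case $\mu\in\Lambda^\ell$, and $\mu\to\mu'$ by Lemma
\ref{lem=pieri}. This contradiction proves (i).
\end{proof}

\begin{remark}
For $\ell<\ell_0$ the isomorphism in (ii) involves a choice of
normalization for $\mu\notin\Lambda_2$. It is given by the series
\eqref{eq=P}. We claim the integral formulas of Proposition
\ref{prop=cauchy} and Theorem \ref{th=inv} only on $\cO^{\ell_0}(D_+)$.
\end{remark}

\section{The example of the hyperboloids}

\noindent
We make the results explicit in rank one, and then settle the question of
the full spaces $\cO(D_+)$ and $\cO(\Xi_+)$. Let $r=1$ and $n=m_\beta$.
Then
$$X=\{x\in\R^{n+2}\mid x_1^2+x_2^2-x_3^2-\dots-x_{n+2}^2=1\},$$
and $\Xi$ is the cone of non-zero complex isotropic vectors $\zeta$. With
$x_0=(1,0,\dots,0)$ and $\xi_0=(1,-i,0,\dots,0)$ one has
$$y(x)=(x_1+ix_2)^{-1},\qquad u(\zeta)=2(\zeta_1+i\zeta_2)^{-1}.$$
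We identify $\Lambda=\Z\beta$ with $\Z$, so that $\rho=n/2$. The space
$\cO(\Xi_+)_\lambda$ consists of the functions homogeneous of order
$-\lambda$ in $\zeta$. Thus $\cL=d(-\sum\zeta_j\partial/\partial\zeta_j)$,
where up to a constant
$$d(\lambda)=(\lambda-n/2)(\lambda-1)(\lambda-2)\cdots(\lambda-n+1).$$
For $n/2<\lambda<n$ the function $f=(x_1+ix_2)^{-\lambda}$ is square
integrable and $\cL\widehat f=0$, yet Theorem \ref{th=inv}(i) recovers it.
The conjecture of \cite{GKO} fails exactly for $n/2<\lambda\le n$.

\begin{theorem}\label{th=full}
Let $X$ be any irreducible symmetric space of Hermitian type. If $X$ is a
hyperboloid of even dimension, then the horospherical Cauchy transform
extends to an isomorphism of Fr\'echet $G$-modules
$\cO(D_+)\to\cO(\Xi_+)$. Otherwise there is no continuous injective $G$-map
into $\cO(\Xi_+)$ from $\cO(D_+)$, nor even from $\cO_{\rm b.a.b.}(D_+)$.
\end{theorem}

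\begin{proof}
If $\delta_X<\infty$, then $\rho_\beta>\delta_X$. The second assertion is
therefore Theorem \ref{th=range} for $\ell=0$.

Let $r=1$ and let $n$ be odd. Then $U=\fs^-\times\C^*$, with coordinates
$(v,y)$ or $(v,u)$. We have $\sB=4|\beta|^2y^2\Box$, where $\Box$ is a
second order operator in $v$ with constant coefficients. With
$\nu=\mu-n/2\in\frac12+\Z$, formula \eqref{eq=P} becomes
\begin{equation}\label{eq=rk1}
P_0(u^\mu F)=\sum_j\frac{y^{\mu+2j}\Box^jF}{j!\,(\nu+1)_j},\qquad
P_0^{-1}(y^\mu F)=\sum_j\frac{(-1)^ju^{\mu+2j}\Box^jF}{j!\,(\nu+j)_j}
\end{equation}
for $F\in\C[\fs^-]$, where $(x)_j=x(x+1)\cdots(x+j-1)$. So the maps in the
proof of Theorem \ref{th=range} fit together to an isomorphism $R\to Q$. We
shall apply Lemma \ref{lem=ext} to it and to its inverse.

Let $\cD\subset\fs^-$ be the bounded convex realization of $G/K$. We claim
that $D\subset\cD\times\C^*$. This is clear for $\Xi_+$. The tube $D_+$ is
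the union of the punctured discs $\zeta\mapsto ga_\zeta\cdot x_0$, with
$a_\zeta$ as in the proof of Proposition \ref{prop=O}. On each of them $v$
extends over $\zeta=0$, since its coordinates lie in $R^0$. For $|\zeta|=1$
it takes values in $\cD$, by \eqref{eq=polar}. Convexity gives the claim.
By the sentence after \eqref{eq=absorb}, $D\cup(\cD\times\{0\})$ is open.

Laurent expansion along $\cD\times\{0\}$ now decomposes $f\in\cO(D)$ as
$$f=f_++\sum_{\mu<0}y^\mu F_\mu,\qquad F_\mu\in\cO(\cD).$$
For every compact $B\subset\cD$ and every $\theta>0$, Cauchy's estimates
give a continuous seminorm $\sn$ with
\begin{equation}\label{eq=laurent}
\sup\nolimits_B|F_\mu|\le\theta^{|\mu|}\sn(f).
\end{equation}
So $f_+$ depends continuously on $f$. Its homogeneous components are
polynomials in $(v,y)$, and hence $f_+\in\cO^0(D)$. In particular $\C[U]$
is dense in $\cO(D)$. Theorem \ref{th=range} takes care of $f_+$. It
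remains to estimate \eqref{eq=rk1} for $\mu<0$ at the point
$e^{tZ_0}\cdot o=(0,e^{-t})$.

Let $0<\eps<\min(1,t/2)$. Apply Proposition \ref{prop=est} at $s=0$ to
$u^{\ell_0}F$. By \eqref{eq=rk1}, it provides a compact $B\subset\cD$ with
$$|\Box^jF(0)|\le C\,j!^2e^{\eps j}\sup\nolimits_B|F|.$$
Suppose that $x\in\frac12+\Z$ and that exactly $p$ factors of $(x)_j$ are
negative. Then
$|(x)_j|\ge(\frac12)_p(\frac12)_{j-p}\ge p!\,(j-p)!/(2j+1)^2$, and so
$$\frac{j!}{|(x)_j|}\le(2j+1)^2\binom jp\le(2j+1)^2\eps^{-p}e^{\eps j}.$$
In \eqref{eq=rk1} we have $p\le|\mu|+n$. Both series are therefore at most
$C(e^t/\eps)^{|\mu|}\sup_B|F|$ at $(0,e^{-t})$. Taking $\theta<\eps e^{-t}$
in \eqref{eq=laurent}, we see that the sum over $\mu<0$ is bounded by a
continuous seminorm of $f$. Lemma \ref{lem=ext} completes the proof.
\end{proof}

\end{document}
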